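\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\renewcommand{\thesubsection}{\thetheorem}

\title{Genus-one helicoids from a Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we give a short proof that embedded genus-one helicoids exist,
both with a single handle and with a periodic row of handles. The result is
due to Weber, Hoffman, and Wolf \cite{WHW09}, and Hoffman and White
\cite{HW08} gave a variational proof. Here each surface is obtained directly
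from one bounded harmonic function, and the periodic and nonperiodic cases are
treated together.

We use the terminology of \cite{HW08}. Write points of $\RR^3=\CC\times\RR$ as
$(\xi,z)$ with $\xi=x+iy$, and set
\[
 H=\{(re^{iz},z): r,z\in\RR\},\qquad \sigma_s(\xi,z)=(e^{is}\xi,z+s).
\]
The helicoid $H$ contains the $x$-axis $X$ and the $z$-axis $Z$. It is
preserved by the screw motions $\sigma_s$ and by the half-turns
$\rho_X(\xi,z)=(\bar\xi,-z)$ and $\rho_Z(\xi,z)=(-\xi,z)$. As in \cite{HW09},
a surface is \emph{asymptotic} to $H$ (or to $H/\sigma_s$) if, outside a
compact set, it is the normal graph over a domain in $H$ (or in $H/\sigma_s$)
of a function $u$ such that $|u|+|Du|\to0$ at infinity.

Let $N\subset\RR^3$ be a complete, properly immersed minimal surface
containing $X\cup Z$. We call $N$ a \emph{symmetric nonperiodic genus-one
helicoid} if it has the conformal type of a once-punctured torus and is
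asymptotic to $H$. We call it a \emph{symmetric periodic genus-one helicoid}
if there is an $h\in(0,\infty)$ such that
\begin{enumerate}
\item $\sigma_{2h}(N)=N$,
\item the quotient $N/\sigma_{2h}$ has the conformal type of a twice-punctured
torus and is asymptotic to $H/\sigma_{2h}$, and
\item the boundary of $N\cap\{|z|<h\}$ is $\sigma_h(X)\cup\sigma_{-h}(X)$.
\end{enumerate}
In the periodic case $h(N)$ denotes the least $h>0$ with $\sigma_{2h}(N)=N$.
In the nonperiodic case $h(N)=\infty$.

\begin{theorem}\label{thm:main}
If $\pi/2<h\le\infty$, then $h=h(N)$ for some embedded symmetric genus-one
helicoid $N$.
\end{theorem}

No such surface exists when $h\le\pi/2$ \cite{HW09}. The construction also
yields the following description.

\begin{theorem}\label{thm:shape}
Let $N$ be the surface constructed below, and let $M=N\cap\{|z|<h\}$.
\begin{enumerate}
\item $N\cap H$ is the union of $Z$ and the lines $\sigma_{nh}(X)$, $n\in\ZZ$
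(only $X$ if $h=\infty$). The components of $N\setminus H$ are congruent and
simply connected, and $M$ contains exactly two of them.
\item The slice of $M$ at height $0$ is the union of $X$ and a smooth Jordan
curve that meets $X$ twice. At every other height in $(-h,h)$, the slice is
one smooth nonclosed curve.
\item The tangent planes of $N$ become horizontal as the distance from $Z$
tends to infinity. The points of $M\setminus Z$ with vertical tangent plane
form a bounded subset of the slab $|z|\le4$.
\item If $h<\infty$, the total curvature of $N/\sigma_{2h}$ is finite.
\end{enumerate}
\end{theorem}

These two statements contain the existence theorems 1.1, 1.2, 6.1, and 6.2 of
\cite{HW08}. That paper also has results, such as compactness, about the class
of all symmetric examples, and we do not consider those.

The first examples were found by Hoffman, Karcher, and Wei, who obtained an
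immersed surface with $h=\infty$ \cite{HKW93} and an embedded one with $h=\pi$
\cite{HKW99}. The proof in \cite{WHW09} uses flat cone metrics to deform the
surface with $h=\pi$ through a continuous family, and then controls the limit
as $h\to\infty$. The proof in \cite{HW08} finds unstable minimal disks by a
minimax argument, and passes to a limit using curvature estimates and a bound
that keeps the handle from escaping. Hoffman, Traizet, and White \cite{HTW16}
obtained nonperiodic examples of every genus as limits of surfaces in
$\mathbf S^2\times\RR$. Very recently, Ji, Liu, Xie, and Yang \cite{JLXY26}
proved that the embedded symmetric example with $h=\infty$ is unique. They
solve its period problem with elliptic functions and machine-checked numerical
inequalities. Their text takes embeddedness from \cite{WHW09}, and they report
an independent proof of it in their Lean formalization.

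The proof below uses no limits of surfaces, curvature estimates, elliptic
functions, numerical bounds, or structure theorems for ends. Apart from
standard properties of harmonic functions, it needs only the strong maximum
principle for minimal surfaces and a winding number.

Several ingredients come from earlier work. Slit-plane models, the solution of
a period problem by sign changes on a rectangle of parameters, and the
propagation of embeddedness along a family all appear in \cite{WHW09}. There
the model is built from $g\,dh$ (the Gauss map times the height differential),
whereas ours is built from the height differential alone. Hoffman and McCuan
\cite{HM03} and Colding and Minicozzi \cite{CM04} proved embeddedness of other
surfaces by using height as a conformal coordinate and controlling the turning
of level curves. Our boundary conditions are suggested by the description of
the level sets in \cite{HW08}, and the proof of Theorem~\ref{thm:shape}(1)
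uses the foliation by half-helicoids as in \cite{HW09}. What appears to be new
is the use of the Dirichlet problem of Section~\ref{s:angle} to control the
periods, and the deformation of Section~\ref{s:embedded}, which need not keep
the periods closed.

\section{Outline of the construction}

\stepcounter{theorem}
\subsection{Minimal strips}
For $0<h\le\infty$, let
\[
 \Sigma=\{w=t+iz: 0<z<h\},\qquad S=\Sigma\cap\{t>0\}.
\]
When $h=\infty$, statements about the edge $z=h$ are to be ignored. Suppose
that $f=\beta+i\alpha$ is holomorphic on $\Sigma$ and that
\begin{equation}\label{e:sym}
 f(-\bar w)=-\overline{f(w)},
\end{equation}
so that $\beta$ is odd and $\alpha$ is even in $t$. Define
\begin{equation}\label{e:xi}
 \xi(t+iz)=\int_0^t (e^{i\alpha}\cosh\beta)(s+iz)\,ds,\qquad \Psi=(\xi,z).
\end{equation}
Then
\begin{equation}\label{e:dxi}
 d\xi=e^{i\alpha}(\cosh\beta\,dt+i\sinh\beta\,dz)
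     =\tfrac12\bigl(e^f\,dw+e^{-\bar f}\,d\bar w\bigr),
\end{equation}
because the form on the right is closed and vanishes along the imaginary axis.
Hence $\Psi$ is harmonic and conformal. It is a minimal immersion whose length
element and unit normal are
\begin{equation}\label{e:normal}
 \cosh\beta\,|dw|\qquad\text{and}\qquad
 (ie^{i\alpha},-\sinh\beta)/\cosh\beta.
\end{equation}
This is the Weierstrass representation with height as a coordinate. The
function $\xi$ is odd in $t$, and $\alpha$ is the direction of the horizontal
level curves. The choice $f(w)=w$ gives the parametrization
$\Psi_H(w)=(e^{iz}\sinh t,z)$ of $H$.

\stepcounter{theorem}
\subsection{Adding the handle}\label{ss:handle}
Let $0<a<b$, and put
\[
 m=(a+b)/2,\qquad E=\{\pm a,\pm b\}.
\]
We want the bottom edge of $\Psi(S)$ to run along the negative $x$-axis for
$0<t<a$, to follow a symmetric arch to the positive $x$-axis for $a<t<b$, and
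then to continue along that axis. The surfaces $\Psi(\Sigma)$ and
$\rho_X\Psi(\Sigma)$ will then fit together according to the following pattern.

Take disjoint copies of the strips $0\le z<h$ and $-h<z\le0$, and denote their
boundary points by $t^+$ and $t^-$ respectively. Form a Riemann surface $\Rr$
by the identifications
\begin{equation}\label{e:glue}
\begin{aligned}
 t^+&\sim t^- &&\text{if $|t|\le a$ or $|t|\ge b$},\\
 t^+&\sim (t-2m)^- &&\text{if $a\le t\le b$},\\
 t^+&\sim (t+2m)^- &&\text{if $-b\le t\le -a$}.
\end{aligned}
\end{equation}
In other words, we cut two slits in the strip $|z|<h$ and sew the two resulting
boundary circles to each other, which adds one handle. The points of $E$ become
two \emph{vertices}, $a\sim-b$ and $b\sim-a$. Each has total angle $4\pi$, and
$\sqrt{w-a}$ and $\sqrt{w-b}$ continue to local coordinates there.

\stepcounter{theorem}
\subsection{What must be proved}
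In Section~\ref{s:angle} we find, for each $a$ and $b$, a function $f$ whose
imaginary part has the boundary behavior that this picture requires. Two real
conditions remain:
\begin{equation}\label{e:periods}
 B:=\beta(m)=0,\qquad \Pi:=\Re\xi(m)=0.
\end{equation}
The first makes the arch symmetric, and the second puts its midpoint on the
$y$-axis. We solve them in Section~\ref{s:periods}. In
Section~\ref{s:embedded} we prove that $\Psi$ is injective on $\Sigma$ by
replacing $f$ with $\lambda f$ and letting $\lambda$ increase to $1$. In
Section~\ref{s:main} we assemble the complete surface and examine its ends.

\section{The angle function}\label{s:angle}

We seek $\alpha$ in the form $z+\phi$. It is convenient to allow $a=0$ for now.

\begin{proposition}\label{p:phi}
Let $0\le a<b$ and $0<h\le\infty$. There is exactly one bounded harmonic
function $\phi$ on $\Sigma$, even in $t$ and continuous on
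$\overline\Sigma\setminus E$, such that
\begin{enumerate}
\item[(i)] $\phi=\pi$ on $(-a,a)$, and $\phi=0$ on $\RR\setminus[-b,b]$ and on
the edge $z=h$;
\item[(ii)] the formula $\phi(w)=-\phi(2m-w)$ continues $\phi$ harmonically
across $(a,b)$.
\end{enumerate}
It vanishes identically if $a=0$. It satisfies $|\phi|<\pi$ in $\Sigma$ and,
with an absolute constant $C$,
\begin{equation}\label{e:grad}
 |\nabla\phi(w)|\le \frac{C}{\min\{h,\dist(w,E)\}}.
\end{equation}
It depends continuously on $(a,b,h)$, in the sense of smooth convergence on
compact subsets of $\{0\le z<h\}\setminus E$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the Riemann surface obtained by joining the open strips
$0<z<h$ and $-h<z<0$ along the intervals $a<|t|<b$ only, as in \eqref{e:glue}.
Conformally, $\Omega$ is the interior of a compact bordered surface, and its
corners and points at infinity are finitely many points of the border. By
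Lindel\"of's maximum principle, those points can be ignored for bounded
subharmonic functions. So there is a unique bounded harmonic function $\phi$ on
$\Omega$ with boundary values $\pm\pi$ at the points $t^\pm$, $|t|<a$, and $0$
on the other open edges. Moreover $|\phi|<\pi$ in $\Omega$.

The maps $w\mapsto-\bar w$ and $w\mapsto\bar w$ respect \eqref{e:glue}, so
uniqueness gives $\phi(-\bar w)=\phi(w)$ and $\phi(\bar w)=-\phi(w)$. The
continuation of $\phi|\Sigma$ across $(a,b)$ is therefore
$\phi(w-2m)=-\phi(2m-w)$. This proves existence. Conversely, any function as in
the statement, extended by $\phi(\bar w)=-\phi(w)$, solves the same Dirichlet
problem on $\Omega$. This proves uniqueness.

By (ii) and Schwarz reflection, $\phi$ continues to the disk of radius
$\min\{h,\dist(w,E)\}$ about any $w\in\overline\Sigma\setminus E$, and the
continuation is bounded by $3\pi$. This gives \eqref{e:grad}. For a convergent
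sequence of parameters, these continuations form a normal family, and every
limit satisfies (i) and (ii) for the limiting parameters. Continuity now
follows from uniqueness.
\end{proof}

\stepcounter{theorem}
\subsection{The function $f$}
Let
\[
 K(w)=\frac1{2h}\coth\frac{\pi w}{2h}\quad(h<\infty),\qquad
 K(w)=\frac1{\pi w}\quad(h=\infty).
\]
On $(0,\infty)$, the function $K$ is decreasing and $K(t)\ge1/(\pi t)$. The
Poisson kernel of $\Sigma$ for its bottom edge is $P_z(t)=-\Im K(t+iz)$, which
is a decreasing function of $|t|$. We define
\begin{equation}\label{e:f}
 f(w)=w-\int_{-b}^b\phi(s)K(w-s)\,ds.
\end{equation}
Then $\alpha=z+\phi$, and \eqref{e:sym} holds because $\phi$ is even. The
function $f$ continues across $\partial\Sigma\setminus E$ along with $\phi$,
and $f'=1+\phi_z+i\phi_t$. By (ii), the holomorphic function $f(w)+f(2m-w)$ is
real, hence constant:
\begin{equation}\label{e:odd}
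 f(w)+f(2m-w)=2f(m)=2B.
\end{equation}
Since $\int_{-b}^b\phi=2\pi a$, formula \eqref{e:f} also shows that
\begin{equation}\label{e:infty}
 f(w)=w-\kappa+o(1)\quad\text{as $w\to\infty$ in $\overline S$},
\end{equation}
where $\kappa=\pi a/h$. (Thus $\kappa=0$ if $h=\infty$.)

\begin{lemma}\label{l:corner}
Let $a>0$. Near each $p\in E$, the function $f$ is the sum of
$\pm\frac12\log(w-p)$ and a function that is continuous at $p$. Also,
$\phi(t)\to\pi/2$ as $t\downarrow a$.
\end{lemma}

\begin{proof}
By (ii), $\phi$ continues to a small disk about $a$ slit along $t\le a$. It
equals $\pi$ on the upper bank of the slit and $0$ on the lower bank. So the
bounded harmonic function
\begin{equation}\label{e:u}
 u=\phi-\tfrac\pi2-\tfrac12\arg(w-a)\qquad(|\arg(w-a)|<\pi)
\end{equation}
vanishes on both banks. By reflection, it is a harmonic function of
$\sqrt{w-a}$ on a full neighborhood of $0$, and it vanishes at $0$. This proves
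the assertions at $a$. Those at the other points follow from \eqref{e:odd} and
\eqref{e:sym}.
\end{proof}

We will use the following observation several times. Suppose that $\psi$ is a
function on $(a,b)$ that is odd about $m$ and nonnegative on $(a,m)$. Pairing
$s$ with $2m-s$ shows that
\begin{equation}\label{e:pair}
 \int_a^b\psi(s)\,g(s)\,ds\ge0\quad\text{for every decreasing function $g$ on
 $[a,b]$}.
\end{equation}

The next estimate controls both the periods and the embeddedness.

\begin{proposition}\label{p:arch}
If $a>0$, then $0<\phi<\pi/2$ on $(a,m)$. Consequently $-\pi/2<\phi<0$ on
$(m,b)$.
\end{proposition}

\begin{proof}
By (ii), $\phi$ is harmonic on the plane domain
\[
 D=S\cup(a,b)\cup(2m-S).
\]
Note that $\Omega$ is the double of $D$ along its two vertical edges. The
function $u$ in \eqref{e:u} is bounded and harmonic on $D$. It vanishes on the
upper bank of $(0,a)$, and on the other horizontal edges $u\le0$ because
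$\phi\le0$ there. On the vertical edges $\{t=0,\,z>0\}$ and $\{t=2m,\,z<0\}$ we
have $\phi_t=0$, and so $u_t=z/(2|w-a|^2)$. Thus the inward derivative of $u$
is positive on both of them, and the even extension of $u$ to $\Omega$ is
subharmonic. By the maximum principle, $u<0$ in $D$. On $(a,b)$ this says that
$\phi<\pi/2$.

Now suppose that $\phi\le0$ somewhere in $(a,m)$. Since $\phi(a+)=\pi/2$ and
$\phi(m)=0$, the minimum $-\mu\le0$ of $\phi$ on $(a,m]$ is attained at some
$t_0<m$. Put $t_1=2m-t_0$. Let $\chi$ be the bounded harmonic function on
$\Sigma$ with boundary values $\sgn(m-|t|)$ on the intervals $a<|t|<b$ of the
real axis, and $0$ elsewhere. Put $\psi=\phi+\mu\chi$. By (ii),
$\phi_z(t_0)=\phi_z(t_1)$. Since $\chi$ attains its maximum at $t_0$ and its
minimum at $t_1$, we have $\chi_z(t_0)\le0\le\chi_z(t_1)$. Hence
\begin{equation}\label{e:contra}
 \psi_z(t_0)-\psi_z(t_1)\le0.
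\end{equation}

On $(a,b)$, the function $\psi$ is odd about $m$, is nonnegative to the left of
$m$, and vanishes to second order at $t_0$ and $t_1$. Let $k=-K'$, so that
\[
 k(t)=\frac{\pi}{4h^2\sinh^2(\pi t/2h)}\quad(h<\infty),\qquad
 k(t)=\frac1{\pi t^2}\quad(h=\infty).
\]
This function is even, and it is strictly decreasing and convex on
$(0,\infty)$. We have $0\le P_z/z\le k$, and $P_z/z\to k$ as $z\to0$. So the
Poisson formula and dominated convergence give
\[
 \psi_z(t_0)-\psi_z(t_1)=\int_{-b}^b\psi(s)\,[k(s-t_0)-k(s-t_1)]\,ds.
\]
The bracket has the sign of $m-s$, and $\psi=\pi$ on $(-a,a)$, so the integral
over $(-a,b)$ is positive. The integral over $(-b,-a)$ equals
\[
 \int_a^b\psi(s)\,[k(s+t_0)-k(s+t_1)]\,ds.
\]
Here the bracket is decreasing in $s$ because $k$ is convex, so this integral
is nonnegative by \eqref{e:pair}. We have contradicted \eqref{e:contra}.
\end{proof}

\section{Closing the periods}\label{s:periods}

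Fix $h\in(\pi/2,\infty]$. We take $m$ and $a$ as the parameters, with
$0\le a<m$ and $b=2m-a$. The numbers $B$ and $\Pi$ in \eqref{e:periods} can be
computed by integrating $df$ and $d\xi$ along a path in $\Sigma\cup\{m\}$ from
the imaginary axis to $m$. By Proposition~\ref{p:phi}, they are continuous
functions of $(m,a)$.

\begin{lemma}\label{l:B}
We have $B\le m-\log\dfrac{m+a}{m-a}$, and $B=m$ if $a=0$.
\end{lemma}

\begin{proof}
If $a=0$, then $f(w)=w$. Suppose that $a>0$. Since $\phi$ is smooth near $m$
and vanishes at $m$, we may let $w\to m$ vertically in \eqref{e:f} to get
\[
 m-B=\pi\int_{-a}^aK(m-s)\,ds+\int_a^b\phi(s)K(m-s)\,ds
      +\int_a^b\phi(s)K(m+s)\,ds.
\]
The first term is at least $\int_{-a}^a ds/(m-s)=\log\frac{m+a}{m-a}$. By
Proposition~\ref{p:arch}, the second has a nonnegative integrand, and
\eqref{e:pair} applies to the third.
\end{proof}

\begin{lemma}\label{l:small}
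If $m$ is sufficiently small and $B=0$, then $\Pi>0$.
\end{lemma}

\begin{proof}
Consider a sequence of parameters with $B=0$ and $m\to0$. By Lemma~\ref{l:B},
$a/m\to0$. Now $\phi(mw)$ is the function of Proposition~\ref{p:phi} for the
parameters $(a/m,b/m,h/m)$, and these tend to $(0,2,\infty)$. So $\phi(mw)$ and
its gradient tend to $0$ uniformly on the polygonal path $\gamma$ from $i$ to
$1+i$ to $1$. The holomorphic function $f(mw)-mw$ has imaginary part
$\phi(mw)$, and its real part vanishes at $i$. Hence $f(mw)\to0$ uniformly on
$\gamma$. By \eqref{e:dxi},
\[
 \frac{\Pi}{m}=\frac1m\Re\int_{m\gamma}d\xi\longrightarrow\int_\gamma dt=1.
 \qedhere
\]
\end{proof}

\begin{lemma}\label{l:large}
If $m$ is sufficiently large and $B=0$, then $\Pi<0$.
\end{lemma}

\begin{proof}
Assume that $m>2$, and let $c=m-a=b-m$. We write $C$ for constants depending
only on $h$. By \eqref{e:odd} and \eqref{e:grad},
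\begin{equation}\label{e:fbound}
 f(m)=0,\qquad |f'(w)|\le C+C/\dist(w,E).
\end{equation}

Suppose first that $c\le1$. The upper semicircle $|w-a|=c$ lies in
$\overline\Sigma$, joins $m$ to $a-c>0$, and stays at distance at least $c$
from $E$. So $|f|\le C$ on it by \eqref{e:fbound}, and
$|\xi(m)-\xi(a-c)|\le C$ by \eqref{e:dxi}. Since $\alpha=\pi$ on $(0,a)$,
\[
 \Pi\le C-\int_0^{a-c}\cosh\beta(t)\,dt\le C-(m-2),
\]
which is negative for large $m$.

Suppose now that $c>1$. Let $\ell=h$ if $h<\infty$, and let $\ell=3\pi$ if
$h=\infty$. By \eqref{e:fbound}, $|f|\le C$ on the segment from $m$ to
$m+i\ell$. If $h\le\pi$, then $\cos h<0$; this is the essential use of the
hypothesis $h>\pi/2$. Since $\alpha=h$ on the top edge,
\[
 \Pi\le C+\Re\xi(m+ih)=C+\cos h\int_0^m\cosh\beta(t+ih)\,dt\le C+m\cos h,
\]
which is again negative for large $m$. If $h>\pi$, we integrate the equation
$\beta_t=\alpha_z$ over $[0,m]\times[\epsilon,\ell]$ and let $\epsilon\to0$:
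\[
 C\ge\int_0^\ell\beta(m+iz)\,dz
  =\int_0^m\bigl(\alpha(t+i\ell)-\alpha(t)\bigr)\,dt
  \ge m\min\{h-\pi,\pi\}.
\]
So this last case does not occur when $m$ is large.
\end{proof}

\begin{theorem}\label{t:periods}
There are parameters $0<a<m$ for which $B=\Pi=0$.
\end{theorem}

\begin{proof}
Choose $m_0<m_1$ so that Lemma~\ref{l:small} applies to $m_0$ and
Lemma~\ref{l:large} applies to $m_1$. Choose $r\in(0,1)$ with
$\log\frac{1+r}{1-r}>m_1$. Consider $B+i\Pi$ on the rectangle
\[
 m_0\le m\le m_1,\qquad 0\le a/m\le r.
\]
By Lemma~\ref{l:B}, its real part is positive on the side $a/m=0$ and negative
on the side $a/m=r$. It omits the ray $-i[0,\infty)$ on the side $m=m_0$, and
it omits the ray $i[0,\infty)$ on the side $m=m_1$. So the image of the
boundary winds once around the origin, and $B+i\Pi$ has a zero in the interior.
\end{proof}

\section{Embeddedness}\label{s:embedded}

From now on the parameters are those of Theorem~\ref{t:periods}. For
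$0<\lambda\le1$, let $\Psi_\lambda=(\xi_\lambda,z)$ be the minimal immersion of
$\Sigma$ obtained by using $\lambda f$ in place of $f$ in \eqref{e:xi}. Thus
$\Psi_1=\Psi$, and
\begin{equation}\label{e:lambda}
 e^{-i\lambda z}\xi_\lambda(t+iz)
   =\int_0^t\bigl(e^{i\lambda\phi}\cosh\lambda\beta\bigr)(s+iz)\,ds.
\end{equation}
By Lemma~\ref{l:corner}, on each bounded subset of $\overline\Sigma$ we have
\begin{equation}\label{e:dom}
 \cosh\lambda\beta\le\cosh\beta\le C\dist(t,E)^{-1/2}.
\end{equation}
So by dominated convergence, \eqref{e:lambda} defines a continuous function of
$(\lambda,w)$ on $(0,1]\times\overline\Sigma$.

\begin{lemma}\label{l:edge}
For real $t$, write $\xi_\lambda(t)=x(t)+iy(t)$.
\begin{enumerate}
\item $\xi_\lambda$ maps $[0,a]$ homeomorphically onto a segment that leaves
$0$ in the direction $e^{i\lambda\pi}$.
\item $\xi_\lambda(t)+\overline{\xi_\lambda(2m-t)}=2x(m)$ for $a\le t\le b$.
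\item $x$ increases strictly to $\infty$ on $[a,\infty)$. Also $y>y(a)$ on
$(a,b)$, and $y=y(a)$ on $[b,\infty)$.
\item If $\lambda<1$, then $\xi_\lambda$ is injective on $\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds because $\phi=\pi$ on $[0,a)$. Since $B=0$, equation
\eqref{e:odd} gives $\xi_\lambda'(2m-t)=\overline{\xi_\lambda'(t)}$ on $(a,b)$.
This implies (2), and in particular $y(2m-t)=y(t)$. By
Proposition~\ref{p:arch}, $x'>0$ on $(a,b)$ and $y'>0$ on $(a,m)$. On
$(b,\infty)$ we have $x'\ge1$ and $y'=0$. This proves (3).

If $\lambda<1$, then $y$ increases strictly on $[0,a]$. So $[0,a)$ is mapped
injectively into $\{y<y(a)\}$, and $[a,\infty)$ is mapped injectively into
$\{y\ge y(a)\}$. Moreover $y>0$ on $(0,\infty)$. Since $\xi_\lambda$ is odd,
(4) follows.
\end{proof}

\begin{theorem}\label{t:embedded}
The map $\Psi$ is injective on $\Sigma$.
\end{theorem}

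\begin{proof}
Let $\Lambda$ be the set of $\lambda\in(0,1]$ for which $\Psi_\lambda$ is not
injective on $\Sigma$. Two points with the same image have the same height. So
$\lambda\in\Lambda$ if and only if there is a horizontal segment
$I\subset\Sigma$ of positive length with
\begin{equation}\label{e:double}
 \int_I e^{i\lambda\phi}\cosh\lambda\beta\,dt=0.
\end{equation}
Since $|\phi|<\pi$, this is impossible when $\lambda\le1/2$.

The function $\phi$ vanishes on the top edge and tends to $0$ at infinity. So
there is a compact rectangle $Q\subset\{0\le z<h\}$ outside which
$|\phi|\le\pi/3$. Outside $Q$, the integrand in \eqref{e:double} has real part
at least $1/2$. In particular,
\begin{equation}\label{e:diverge}
 \Re\bigl(e^{-i\lambda z}\xi_\lambda(t+iz)\bigr)\to\pm\infty
 \quad\text{as }t\to\pm\infty.
\end{equation}

\emph{The set $\Lambda\cap(0,1)$ is closed in $(0,1)$.} Suppose that
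$\lambda_n\in\Lambda$ tends to $\lambda\in(0,1)$, and let $I_n$ be
corresponding segments. Each $I_n$ meets $Q$. By \eqref{e:dom}, the
contribution of $I_n\cap Q$ to \eqref{e:double} is bounded, so the length of
$I_n\setminus Q$ is bounded. After passing to a subsequence, the $I_n$ converge
to a compact segment $I$ in $\{0\le z<h\}$. By Lemma~\ref{l:corner}, every
point of $\overline\Sigma$ has a neighborhood on which the oscillation of
$\phi$ is less than $3\pi/4$. On a segment in such a neighborhood, the
integrand in \eqref{e:double} lies in an open half-plane whose edge passes
through $0$. Therefore $I$ is not a single point. Its endpoints have the same
image under $\Psi_\lambda$, so by Lemma~\ref{l:edge}(4) it does not lie on the
real axis. Hence $\lambda\in\Lambda$.

\emph{The set $\Lambda$ is open in $(0,1]$.} Suppose that
$\Psi_\lambda(w_1)=\Psi_\lambda(w_2)$ with $w_1\ne w_2$, and consider the
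images of small disjoint disks about $w_1$ and $w_2$. If these two sheets are
transverse at the common point, they still meet after a small change in
$\lambda$. If they are tangent, write them as graphs over the common tangent
plane. By the strong maximum principle, the difference of the two graphing
functions either changes sign or vanishes identically. A change of sign also
persists after a small change in $\lambda$.

It remains to exclude coinciding sheets. In that case
$\Psi_\lambda\circ g=\Psi_\lambda$ near $w_1$, where $g$ is conformal or
anticonformal, $g(w_1)=w_2$, and $\Im g(w)=\Im w$. So there is a real $\tau$
such that either $g(w)=w+\tau$ with $\tau\ne0$, or $g(w)=\tau-\bar w$. By
analyticity, $\Psi_\lambda\circ g=\Psi_\lambda$ on all of $\Sigma$. Both
possibilities contradict \eqref{e:diverge}.

Thus $\Lambda\cap(0,1)$ is open and closed in $(0,1)$ and omits $1/2$, so it is
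empty. Since $\Lambda$ is open in $(0,1]$, it does not contain $1$.
\end{proof}

\section{The main theorems}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $f$ and $\Psi$ on the lower strip by
\[
 f(\bar w)=\overline{f(w)},\qquad \Psi(\bar w)=\rho_X\Psi(w).
\]
Then \eqref{e:dxi} holds on both strips.

\emph{The map $\Psi$ is a minimal immersion of $\Rr$.} We check that $e^f$ and
$\xi$ respect the identifications \eqref{e:glue}. For $|t|<a$ and for $|t|>b$,
both are real, by Proposition~\ref{p:phi}(i) and Lemma~\ref{l:edge}. For
$a<t<b$, the conditions $B=0$ and $\Pi=0$ give, through \eqref{e:odd} and
Lemma~\ref{l:edge}(2),
\begin{align*}
 f((t-2m)^-)&=-f((2m-t)^+)=f(t^+),\\
 \xi((t-2m)^-)&=-\overline{\xi((2m-t)^+)}=\xi(t^+).
\end{align*}
The interval $-b<t<-a$ follows by symmetry. So $\Psi$ is continuous on $\Rr$.
Away from the two vertices, $e^f$ is holomorphic and nonzero, and $\Psi$ is a
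conformal minimal immersion by \eqref{e:dxi}. Being continuous, $\Psi$ is also
harmonic at the vertices. If $\zeta$ is the square-root coordinate at a vertex,
then $\cosh\beta$ is comparable to $1/|\zeta|$ by Lemma~\ref{l:corner}. So the
length element $2|\zeta|\cosh\beta\,|d\zeta|$ does not degenerate, and $\Psi$
is an immersion there too.

\emph{It is injective.} At heights other than $0$, this is
Theorem~\ref{t:embedded}. At height $0$ we use Lemma~\ref{l:edge} with
$\lambda=1$ and $x(m)=0$. It gives $\xi(b)=-\xi(a)>0$. The intervals
$(-\infty,-b]$, $[-a,a]$, and $[b,\infty)$ are mapped homeomorphically onto the
three pieces into which $\pm\xi(b)$ divide $X$. The intervals $(a,b)$ and
$(-b,-a)$ are mapped injectively into $\{y>0\}$ and $\{y<0\}$. So the only
coincidences are $\xi(a)=\xi(-b)$ and $\xi(b)=\xi(-a)$, and each of these pairs
is a single point of $\Rr$.

\emph{The complete surface.} Let $M=\Psi(\Rr)$. If $h=\infty$, put $N=M$. Then
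$\Rr$ is a plane with one handle, and its end is $\{|w|>b\}$, so it is
conformally a once-punctured torus.

If $h<\infty$, then $\alpha=\pm h$ on the edges $z=\pm h$. So $\Psi$ maps those
edges bijectively onto the lines $\sigma_{\pm h}(X)$, and
\[
 f(t+ih)=f(t-ih)+2ih,\qquad \Psi(t+ih)=\sigma_{2h}\Psi(t-ih).
\]
By \eqref{e:dxi}, the surfaces $\sigma_{2nh}(\overline M)$, $n\in\ZZ$, join
smoothly along their boundary lines. Let $N$ be their union. The quotient
$N/\sigma_{2h}$ is obtained from $\Rr$ by identifying $t-ih$ with $t+ih$. It is
a flat cylinder with one handle, and so is conformally a twice-punctured torus.
The tangent plane to $N$ is horizontal exactly at the images of the vertices
and at their copies, which have heights $2nh$. Thus $\sigma_s(N)=N$ only if
$s\in2h\ZZ$, and so $h(N)=h$.

In both cases $N$ contains $X\cup Z$.

\emph{The ends.} By symmetry it suffices to let $w\to\infty$ in $\overline S$.
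By \eqref{e:infty}, $e^{i\phi}\cosh\beta=(1+o(1))\cosh(t-\kappa)$. Integrating
in $t$ gives
\begin{equation}\label{e:asym}
 \xi(w)=(1+o(1))\,e^{iz}\sinh(t-\kappa).
\end{equation}
Indeed, the relative error in the integrand is as small as we like outside a
large rectangle. If $t\to\infty$, the part of the integral inside the rectangle
is negligible, since it is bounded by \eqref{e:dom}. If $t$ stays bounded, then
$h=\infty$, $\kappa=0$, and the path of integration eventually misses the
rectangle.

By \eqref{e:asym}, $N$ is properly embedded, and hence complete. Also by
\eqref{e:asym}, there is a point $\tilde w=w-\kappa+o(1)$ such that $\Psi(w)$
and $\Psi_H(\tilde w)$ have the same horizontal component. Their heights differ
by $o(1)$. So do the unit normals at these points, by \eqref{e:normal}, because
$f(w)-\tilde w\to0$. Now $H$ has bounded curvature and a tubular neighborhood
of constant width. Let $\Psi_H(\hat w)$ be the point of $H$ nearest to
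$\Psi(w)$. Far out on each end, $w\mapsto\hat w$ is a local diffeomorphism,
since the normals are close, and it differs from a translation by $o(1)$. It
therefore has degree one, and is a diffeomorphism between neighborhoods of the
end. So each end is the normal graph of a function $u$ with $|u|+|Du|\to0$.
That is, $N$ is asymptotic to $H$ if $h=\infty$, and $N/\sigma_{2h}$ is
asymptotic to $H/\sigma_{2h}$ if $h<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
The function $e^{-iz}\xi/t$ extends continuously to $\overline S$, with the
value $e^{i\phi}$ where $t=0$. It has no zeros, since $\Psi$ is an embedding
that maps the imaginary axis onto $Z\cap\{|z|<h\}$, and since it is positive on
the top edge. Let $F$ be its continuous argument, normalized by $F=\phi$ where
$t=0$. On that edge,
\[
 \pi>\phi(iz)=2\int_0^b\phi(s)P_z(s)\,ds>0\qquad(0<z<h)
\]
by \eqref{e:pair}. By Lemma~\ref{l:edge}, $0\le F\le\pi$ on the bottom edge,
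and $F=0$ on $[b,\infty)$. Also $F=0$ on the top edge, and $F\to0$ at infinity
by \eqref{e:asym}.

Now $F$ is a branch of $\arg\xi-z$, whose level sets in $\RR^3\setminus Z$ are
rotated halves of $H$. By the strong maximum principle and analyticity, the
nonconstant function $F$ has no interior extremum. So $0<F<\pi$ in $S$, and
$\Psi(S)$ is disjoint from $H$. By symmetry and the description of the slice at
height $0$, it follows that $M\cap H=M\cap(X\cup Z)$. The complement of this
set in $M$ corresponds to $\Omega$ with the imaginary axes removed. It
therefore consists of two copies of the simply connected domain $D$, which are
exchanged by $\rho_Z$. This proves (1).

The slices of $M$ were described in the preceding proof. At a vertex we have
$z=\Im\zeta^2$, so the slice there consists of two smooth arcs that cross, and
one of them lies in $X$. The two arches therefore form a smooth Jordan curve.
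This proves (2).

If $|\xi|\to\infty$ in $M$, then $|t|\to\infty$ by \eqref{e:asym}, and
$|\beta|\to\infty$ by \eqref{e:infty}. So the tangent plane becomes horizontal,
by \eqref{e:normal}. The tangent plane is vertical exactly where $\beta=0$.
After odd reflection in the top edge, $\phi$ is harmonic and bounded by $\pi$
on the disk of radius $z$ about $t+iz\in\Sigma$. The Poisson formula for that
disk gives $|\nabla\phi(t+iz)|\le4/z$. Thus for $z>4$ we have
$\beta_t=1+\phi_z>0$, and $\beta$ vanishes only at $t=0$. This proves (3).

Finally, by \eqref{e:normal} the area element of the Gauss map is
$|f'|^2\cosh^{-2}\beta\,dt\,dz$. If $h<\infty$, it is integrable on both ends
by \eqref{e:grad} and \eqref{e:infty}. This proves (4).
\end{proof}

\end{document}
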